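\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bf FORCES OF NONZERO RANGE AND THE LEADING ORDER\\
OF DEEP INELASTIC SCATTERING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask when Poincar\'e invariance allows the good component of a conserved
current, taken at $q^+=0$, to be the same as for free constituents. For the
energy-momentum tensor we prove that all forces between the constituents must
then have zero transverse range. The same holds for a vector current if every
constituent is charged and the interaction energy grows less than linearly with
transverse momentum. The number of constituents is arbitrary and no expansion is
used. For causal isospin currents it follows that such forces, if their range is
nonzero, require an interaction current which contributes to the
energy-integrated hadronic tensor at order $Q^0$. The operator product expansion
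is not assumed and Schwinger terms are allowed. A solvable model with a bound
state shows that zero-range forces are a real exception.

\begin{flushleft} PACS: 11.30.Cp, 11.40.-q, 13.60.Hb \end{flushleft}

\begin{flushleft} Key words: deep inelastic scattering, front form, angular
condition, no-interaction theorem. \end{flushleft}
\end{abstract}

{\bf 1.} Parton calculations of deep inelastic scattering (DIS) combine an
interacting target with the current of free quarks. Lev \cite{Lev} argued that
this conflicts with Poincar\'e invariance, and that the nonperturbative part of
the current therefore survives at leading order in $1/Q$. His argument assumes
the operator product expansion (OPE) and leaves two gaps. First, the binding
terms in the Lorentz generators are expected, but not shown, to spoil the
commutation relations of the free operators. Second, the conclusion concerns
{\it some} components of the twist-two operators. In the frame $q^+=0$ the
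leading order involves only the good components, those with all indices equal to
$+$, integrated over $x^-$.

Whether a good component can be free is an old question. Dashen and Gell-Mann
\cite{DG} expressed covariance as an angular condition on it. Chang, Dashen and
O'Raifeartaigh \cite{CDO} analysed the case in which one quark carries all the
isospin, and encountered spacelike states. Hill \cite{Hill} looked for two-quark
solutions by means of expansions and found no satisfactory model. The free
current is known to violate the condition in particular cases, such as the
deuteron \cite{GK}. Lev, Pace and Salm\`e \cite{LPS} review these cases and leave
the general question open. They also found a confining model in which a
covariant current reproduces the parton structure functions \cite{PSL}.

Below we close both gaps for front-form theories with any number of
constituents, and we replace the OPE by a causality condition. The deciding
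property turns out to be the range of the force.

\medskip
{\bf 2.} We put $a^\pm=(a^0\pm a^3)/\sqrt2$, $a^{R,L}=a^1\pm ia^2$, $z=x^R$,
$\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$.
The Hilbert space is the front-form Fock space of finitely many species, with the
vacuum left out. The numbers of constituents may be restricted or unrestricted.
Constituent $i$ has longitudinal momentum $\kappa_i=p_i^+>0$, transverse position
${\bf X}_i$, also written $Z_i=X_i^R$, and discrete labels such as flavor and
front-form helicity.

This space carries a unitary positive-energy representation of the Poincar\'e
group in the front form \cite{Dir}. The seven kinematic generators are free. In
particular, the momenta and the transverse boost are
\[
P^+=\sum_i\kappa_i,\qquad P^R=\sum_i p_i,\qquad B=\sum_i\kappa_iZ_i ,
\]
where $p_i=-2i\bar\partial_i$ and $\bar\partial_i=\partial/\partial\bar Z_i$.
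The dynamical generators $H=P^-\ge0$ and $N=M^{1-}+iM^{2-}$ obey
\begin{equation}
[H,N]=[H,P^R]=[N,P^R]=0,\qquad i[H,B]=P^R .
\label{alg}
\end{equation}
They may contain many-body forces and may change the number of constituents.

Let $D_0$ consist of the smooth, compactly supported wave functions with finitely
many Fock components. Let $D\subset D_0$ be the dense subspace of those whose
support avoids all coincidences $Z_i=Z_j$. We assume that $H$, $M^{1-}$ and
$M^{2-}$ are defined on $D$, and put $D'=D+HD+ND+N^\dagger D$. A commutator
$[A,A']$ between $\Phi$ and $\Psi$ always means
$\langle A^\dagger\Phi|A'\Psi\rangle-\langle A'^\dagger\Phi|A\Psi\rangle$.

We treat together a Hermitian conserved vector $J^\mu$ (the case $s=1$) and a
Hermitian conserved symmetric tensor $T^{\mu\nu}$ (the case $s=2$). Write $O^\mu$
for $J^\mu$ or $T^{+\mu}$. On the plane $x^+=0$, covariance and conservation give
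\begin{align}
i[N,O^+]&=z\,i[H,O^+]+2x^-\bar\partial O^+-sO^R,\label{cov}\\
0&=i[H,O^+]+\partial_-O^-+\partial O^R+\bar\partial O^L .\label{cons}
\end{align}
We call $O$ {\it regular} if these equations hold as distributions between
vectors of $D$, and if the matrix elements of $O$ occurring in them have all
transverse moments. The latter means that they are absolutely integrable over the
plane with the weight $(1+|z|)^k$, for every $k$.

The good component at $q^+=0$ and its free counterpart (cf.\ ref.\ \cite{Sop}) are
\[
O(f)=\int dx^-d^2x_\perp\,f\,O^+,\qquad O_0(f)=\sum_iw_if(Z_i),
\]
where $f$ depends on the transverse position only. The weight $w_i$ is the charge
$e_i$ for $s=1$ and $\kappa_i$ for $s=2$. We say that the good component is
{\it free} if $O(f)=O_0(f)$ between $D'$ and $D$ for all bounded continuous $f$.
For regular $O$ the equality then extends to polynomials. Nothing of this kind is
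required at $q^+\ne0$, or of the other components.

It remains to define the range of a force. Take discs $U_1,\dots,U_n$ with
disjoint closures. Let $D_U\subset D$ consist of the states with exactly $n$
constituents, one in each disc. We number the constituents by their discs, which
also takes care of identical particles. The spaces $D_U$ span $D$. An operator
$A$ is {\it transversely local} if, for $\Psi\in D$, the vector $A\Psi$ involves
only those sets of transverse positions which occur in the support of $\Psi$.
The interaction has {\it zero range} if $H$ is transversely local and, on every
$D_U$,
\begin{equation}
[H,\kappa_i]=0,\qquad [H,\pi_i]=0,\qquad\text{where }\pi_i=i[H,\kappa_iZ_i].
\label{zero}
\end{equation}
Thus separated constituents keep their longitudinal momenta and their transverse
velocities $\pi_i/\kappa_i$. Otherwise the range is {\it nonzero}.

For $s=1$ we need one more condition. Put $V=H-H_0$ with
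$H_0=\sum_i(p_i^\dagger p_i+m_i^2)/2\kappa_i$. For $\Psi\in D_U$ and each $i$ we
require
\begin{equation}
\langle\Psi_{\bf q}|V|\Psi_{\bf q}\rangle=o(|{\bf q}|),\qquad
\Psi_{\bf q}=e^{i{\bf q}\cdot{\bf X}_i}\Psi,\qquad |{\bf q}|\to\infty .
\label{soft}
\end{equation}
This limits the interaction energy of a struck constituent. It holds if the
interaction in the squared mass operator is bounded. It also holds for any
potential commuting with the transverse positions, confining potentials included.

\medskip
{\bf 3.} Suppose that $O$ is regular, that its good component is free, and that
no weight $w_i$ vanishes. We first eliminate the unknown components of $O$.

Let $f(z)$ be a polynomial in $z$ alone. Multiply Eq.\ (\ref{cov}) by $f'$ and
Eq.\ (\ref{cons}) by $f$, and integrate over the plane with a smooth cutoff in
$x^-$. The terms with $\bar\partial$ vanish after the transverse integration,
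because $f$ is holomorphic. The term with $\partial_-$ vanishes when the cutoff
is removed. What remains is
\[
i[N,O(f')]=i[H,O(zf')]-s\int f'O^R,\qquad i[H,O(f)]=\int f'O^R .
\]
Hence, between any $\Phi,\Psi\in D$,
\begin{equation}
[N,O_0(f')]=[H,O_0(zf'-sf)].
\label{hol}
\end{equation}
This is the only part of the angular condition that we need.

In Eq.\ (\ref{hol}) the operators $O_0$ act directly on $\Phi$ or $\Psi$. Only
the values of $f$ and $f'$ at the positions occupied in these two states matter.
Runge's theorem \cite{Rud} states that a function holomorphic near a compact set
with connected complement is a uniform limit of polynomials on that set. Suppose
that the occupied positions lie inside finitely many disjoint closed discs. Then
Eq.\ (\ref{hol}) remains true when {\it $f$ is a different polynomial in each
disc}.

Consider two configurations with different sets of transverse positions. Surround
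all their occupied points by disjoint closed discs. One disc contains a
constituent in one configuration and is empty in the other. Let $\Psi$ be
supported near the first configuration and $\Phi$ near the second, and take $f=0$
in all the other discs. If $w$ and $Z$ refer to that constituent,
Eq.\ (\ref{hol}) becomes
\[
\langle\Phi|N\,wf'(Z)|\Psi\rangle
=\langle\Phi|H\,w\,(Zf'(Z)-sf(Z))|\Psi\rangle .
\]
Multiplication by $w$ is invertible on these $\Psi$. The choice $f=1$ therefore
gives $\langle\Phi|H|\Psi\rangle=0$ for all of them, and $f=z$ then gives
$\langle\Phi|N|\Psi\rangle=0$. The same argument works when the disc is occupied
in $\Phi$ and empty in $\Psi$. By a partition of unity, $H$, $N$ and $N^\dagger$
are transversely local.

Now work on $D_U$ and take $f=0$ outside the $i$th disc. For every polynomial $f$
we obtain a relation for a single constituent:
\begin{equation}
[N,w_if'(Z_i)]=[H,w_i(Z_if'(Z_i)-sf(Z_i))].
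\label{one}
\end{equation}
We shall also use the Jacobi identity
\begin{equation}
[[H,g],N]+[H,[N,g]]=0
\label{jac}
\end{equation}
for a multiplication operator $g$ preserving $D_U$. To derive it, write $[H,N]=0$
between $\Phi$ and $g\Psi$, then between $g^\dagger\Phi$ and $\Psi$, and subtract.
This is legitimate if $[H,g]$, $[N,g]$ and their adjoints map $D_U$ to
normalizable vectors. For $g=Z_i$ that follows from transverse locality.

Let $s=2$. The choices $f=1$ and $f=z$ in Eq.\ (\ref{one}) give
\[
[H,\kappa_i]=0,\qquad [N,\kappa_i]=-[H,\kappa_iZ_i]=i\pi_i .
\]
Here $\pi_i=i[H,Z_i]\kappa_i$ and its adjoint are defined on $D_U$. We may
therefore put $g=\kappa_i$ in Eq.\ (\ref{jac}), which yields $[H,\pi_i]=0$. Both
relations (\ref{zero}) hold, and the interaction has zero range.

\medskip
{\bf 4.} Let now $s=1$, and assume Eq.\ (\ref{soft}). The choices $f=1$ and $f=z$
in Eq.\ (\ref{one}) show that $e_i$ commutes with $H$ and $N$. The choice
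$f=z^2/2$ then gives
\begin{equation}
[N,Z_i]=\tfrac12[H,Z_i^2].
\label{world}
\end{equation}

The form $\langle\Phi|V|\Psi\rangle$ is separately continuous on $D_U$, so it has
a distribution kernel. By locality this kernel is supported where the initial and
final positions coincide. A compactly supported distribution annihilates every
function which vanishes on its support to a sufficiently high order \cite{Hor}.
In $\langle\Psi_{\bf q}|V|\Psi_{\bf q}\rangle$ we may thus replace
$\exp(i{\bf q}\cdot({\bf X}_i-{\bf X}_i'))$ by a finite part of its Taylor series.
The result is a polynomial in ${\bf q}$, and Eq.\ (\ref{soft}) forces it to be
constant. By polarization, $V$ commutes with every $e^{i{\bf q}\cdot{\bf X}_i}$,
and hence with all smooth functions of the positions.

Put $u_i=p_i/\kappa_i$. We now have $i[H,Z_i]=u_i$, and Eq.\ (\ref{world}) gives
$i[N,Z_i]=Z_iu_i$. Eq.\ (\ref{jac}) with $g=Z_i$ becomes
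\begin{equation}
[u_i,N]+[H,Z_iu_i]=0 .
\label{vel}
\end{equation}
We compare these equations for different $i$, as is done with the world-line
conditions in the classical no-interaction theorem \cite{CJS}.

Fix a smooth compactly supported function $\phi$ of the $\kappa_i$ and the labels.
Let $\Psi=\chi(Z)\phi\in D_U$, where $\chi=1$ on an open set $G$ of positions. For
$Z\in G$ let $h(Z)$ and $r(Z)$ be the scalar products of $\phi$ with $H\Psi$ and
$N\Psi$, taken over the $\kappa_i$ and the labels only. By locality they depend
neither on $\chi$ nor on the discs. They are therefore locally square integrable
functions on the connected set ${\cal C}=\{Z:Z_i\ne Z_j\text{ for }i\ne j\}$.
Since $V$ commutes with the positions, for arbitrary $\chi$ we have
\begin{equation}
\langle\chi\phi|H|\chi\phi\rangle
=\int\Big(\sum_ia_i|p_i\chi|^2+h|\chi|^2\Big)d^{2n}X,\qquad
a_i=\langle\phi|\frac1{2\kappa_i}|\phi\rangle .
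\label{en}
\end{equation}
In particular, $h$ is real.

Take Eq.\ (\ref{vel}) between $\kappa_i\theta\phi$ and $\Psi$, where $\theta(Z)$
is a test function supported in $G$. The two terms containing $u_i\Psi$ vanish by
locality, because $u_i\Psi=0$ on $G$. Treat $[H,P^R]=0$ and $[N,P^R]=0$ in the
same way, with $\theta\phi$ on the left. As distributions on ${\cal C}$,
\begin{equation}
\bar\partial_ir=Z_i\bar\partial_ih,\qquad
\sum_i\bar\partial_ih=0,\qquad \sum_i\bar\partial_ir=0 .
\label{pde}
\end{equation}

The first equation implies $(Z_i-Z_j)\bar\partial_i\bar\partial_jh=0$, so
$\bar\partial_i\bar\partial_jh=0$ for $i\ne j$. The second extends this to $i=j$.
As $h$ is real, $\partial_i\partial_jh=0$ as well. All third derivatives of $h$
vanish, and
\[
h=h_0+\sum_j(b_j\bar Z_j+\bar b_jZ_j)+\sum_{i,j}c_{ij}Z_i\bar Z_j
\]
throughout ${\cal C}$. The first and third equations (\ref{pde}) give
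$\sum_jZ_j\bar\partial_jh=0$. Hence $b_j=0$ and $c_{ij}=-c_{ji}$.

The quadratic term then changes sign when all the $Z_i$ are conjugated. If it is
not zero, it is negative at some point $Z^0\in{\cal C}$. Move a fixed small packet
$\chi$ to $\lambda Z^0$ and let $\lambda\to\infty$. The energy (\ref{en}) tends to
$-\infty$, contrary to $H\ge0$. So $h$ is constant for every $\phi$.

By polarization, $V$ acts on $D_U$ only through the $\kappa_i$ and the labels,
independently of the positions. Both $H$ and $H_0$ satisfy the last relation
(\ref{alg}), so
\[
0=[V,B]=\sum_iZ_i[V,\kappa_i].
\]
The functions $Z_i$ are linearly independent, and therefore $[V,\kappa_i]=0$.
Thus $H$ commutes with $\kappa_i$ and with $\pi_i=p_i$. Together with subsection 3
this proves the following.

\medskip\noindent
{\bf Theorem 1.} {\it In the setting of subsection 2, the interaction has zero
range in each of the following cases:

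(a) there is a regular conserved symmetric tensor $T^{\mu\nu}$ whose good
component is free;

(b) there is a regular conserved vector $J^\mu$ whose good component is free, all
constituents have nonzero charge, and Eq.\ (\ref{soft}) holds.}

\medskip
Case (a) admits neutral constituents, such as gluons, and needs no growth
condition.

The theorem applies to ordinary bound states. Suppose that $H$ is essentially
self-adjoint on $D_0$, so that there are no contact boundary conditions, and that
the range is zero. The bounded operator $S=\sum_i(\kappa_i/P^+)^2$ preserves $D$
and $D_0$. By Eq.\ (\ref{zero}) it commutes with $H$ on $D$. For $\Phi\in D$ and
$\Psi\in D_0$,
\[
\langle\Phi|HS\Psi\rangle=\langle SH\Phi|\Psi\rangle
=\langle HS\Phi|\Psi\rangle=\langle\Phi|SH\Psi\rangle .
\]
Thus $S$ commutes with $H$ on a core. It acts on internal variables only, so it
commutes with the mass operator. A finite-dimensional mass eigenspace in the
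internal Hilbert space is then spanned by eigenvectors of $S$. But $S$ has no
eigenvectors with two or more constituents, since there its level sets have
measure zero. We arrive at the following statement.

\medskip\noindent
{\bf Corollary.} {\it Let $H$ be essentially self-adjoint on $D_0$. Suppose that
the mass operator has an eigenvalue of finite multiplicity with an eigenvector
which is not a one-constituent state. Then the range is nonzero. No regular
conserved symmetric tensor has a free good component. If all constituents are
charged and Eq.\ (\ref{soft}) holds, no regular conserved vector has one either.}

\medskip
{\bf 5.} If the OPE is granted, these results supply the step missing in
ref.\ \cite{Lev} for the conserved twist-two operators of spins one and two. The
interaction enters the very components which appear at leading order. We now
obtain a leading-order statement without the OPE.

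Let there be at most $n$ constituents, each of isospin $1/2$, and let $J^\mu_a$
$(a=1,2,3)$ be regular conserved currents. Put
\[
\rho_a({\bf q})=\int dx^-d^2x_\perp e^{i{\bf q}\cdot{\bf x}}J_a^+,\qquad
\rho^0_a({\bf q})=\sum_i\frac{\tau_a^{(i)}}2e^{i{\bf q}\cdot{\bf X}_i},\qquad
\delta\rho_a=\rho_a-\rho_a^0 .
\]
We assume that the $\rho_a({\bf q})$ are operators defined on $D'$. Their relation
to DIS is standard. At $q^+=0$ one has $Q=|{\bf q}|$, and the hadronic tensor of a
target of momentum $P$ satisfies $W^{++}=(P^+)^2F_2/(Pq)$. Integration over $q^-$
sets $x^+=0$ in the product of the currents. For a normalized hadron state,
averaged over spin,
\begin{equation}
\|\rho_a({\bf q})\Psi\|^2=\frac1{P^+}\int W_{aa}^{++}\,dq^-
=\int_0^1F_2(x,Q)\frac{dx}x ,
\label{mom}
\end{equation}
where $x$ is the Bjorken variable and the elastic peak is included. Likewise,
\[
C({\bf q})=\langle\Phi|[\rho_1({\bf\Delta}-{\bf q}),\rho_2({\bf q})]|\Psi\rangle
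\]
is the energy integral of the isospin-antisymmetric part of $W^{++}$, with a fixed
momentum transfer ${\bf\Delta}$ to the target. It is the integral in the
Adler--Fubini--Dashen--Gell-Mann sum rule \cite{Adl,DG}.

We call the $J_a$ {\it causal isospin currents} if two conditions hold for all
$\Phi,\Psi\in D'$ and all ${\bf\Delta}$.

(i) They form an isovector whose charges $\rho_a(0)$ are the isospin generators.
Hence $C(0)=i\langle\Phi|\rho_3({\bf\Delta})|\Psi\rangle$.

(ii) $C({\bf q})$ is a polynomial in ${\bf q}$.

Condition (ii) is local commutativity for the currents integrated over $x^-$.
Distinct light rays in the plane $x^+=0$ are spacelike separated, so the
commutator should consist of a transverse delta function and finitely many of its
derivatives. The coefficients of these Schwinger terms are left arbitrary.

Suppose that the range is nonzero and that Eq.\ (\ref{soft}) holds. The charges
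belonging to $J_3$ are $\pm1/2$, so its good component is not free by Theorem 1.
An integrable function is determined by its Fourier transform. There are
therefore unit vectors $\Phi\in D'$, $\Psi\in D$ and a ${\bf\Delta}$ with
\[
c=|\langle\Phi|\delta\rho_3({\bf\Delta})|\Psi\rangle|>0 .
\]
For the free currents, the corresponding integral is
$C^0=i\langle\Phi|\rho_3^0({\bf\Delta})|\Psi\rangle$ at every ${\bf q}$. So
$C({\bf q})-C^0$ is a polynomial whose modulus at the origin is $c$. Along any ray
its modulus is either constant or tends to infinity.

Finally, let $\epsilon({\bf q})$ be the largest of the four norms
\[
\|\delta\rho_1({\bf q}-{\bf\Delta})\Phi\|,\quad
\|\delta\rho_2({\bf q})\Psi\|,\quad
\|\delta\rho_2(-{\bf q})\Phi\|,\quad
\|\delta\rho_1({\bf\Delta}-{\bf q})\Psi\| .
\]
Their squares are forward integrals of the type (\ref{mom}), formed with the
interaction current alone. Insert $\rho=\rho^0+\delta\rho$ in both terms of the
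commutator and use $\|\rho_a^0\|\le n/2$. This gives
$|C-C^0|\le2n\epsilon+2\epsilon^2$, and we have proved our second result.

\medskip\noindent
{\bf Theorem 2.} {\it Let at most $n$ constituents of isospin $1/2$ have an
interaction of nonzero range obeying Eq.\ (\ref{soft}). For any regular conserved
causal isospin currents there are states $\Phi,\Psi$, a transfer ${\bf\Delta}$ and
a constant $c>0$ such that, in every direction of ${\bf q}$,
\[
\liminf_{Q\to\infty}|C({\bf q})-C^0|\ge c,\qquad
\liminf_{Q\to\infty}\epsilon({\bf q})\ge\frac{\sqrt{n^2+2c}-n}2>0 .
\]
Thus the interaction-dependent part of $J^+$ contributes at order $Q^0$, or more
strongly, even in the frame $q^+=0$.}

\medskip
Suppose in addition that the mass spectrum is discrete, as in confining models,
and that the $\rho_a({\bf q})$ are bounded and obey (i) and (ii) for all vectors.
Then $\Phi$ and $\Psi$ can be chosen as wave packets of single hadrons, because
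such packets span the Hilbert space.

The hypotheses of Theorem 2 are consistent. For an elementary example take two
free isodoublets, and conjugate their generators and currents by
$1-2|\psi\rangle\langle\psi|$. Here $\psi$ is a normalized isoscalar internal wave
function of definite helicity, smooth and compactly supported away from $Z_1=Z_2$.
This unitary operator preserves $D$, the isospin and the kinematic generators.
It adds a nonzero operator of finite rank to the squared mass. Such an operator
obeys Eq.\ (\ref{soft}) and cannot commute with $S$, so the range is nonzero.

\medskip
{\bf 6.} We next show that binding by itself does not force the good component to
depend on the interaction. We use the familiar zero-range model, whose elastic
form factor is a Feynman triangle \cite{Tri}, and follow its current between all
states.

Take two distinct scalars of mass $m$, with momentum fraction $\xi$ and relative
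transverse momentum ${\bf k}$. Put
\[
M_0^2=\frac{{\bf k}^2+m^2}{\xi(1-\xi)},\qquad
d\mu=\frac{d\xi\,d^2k}{16\pi^3\xi(1-\xi)} ,
\]
and, for a fixed $M_B$ with $0<M_B<2m$,
\begin{equation}
-\frac1{t(\sigma)}=\int d\mu\Big[\frac1{M_0^2-\sigma-i0}-\frac1{M_0^2-M_B^2}\Big].
\label{t}
\end{equation}
The point interaction with this amplitude has the in-states
$\psi_0+t(\sigma)/(M_0^2-\sigma-i0)$ of squared mass $\sigma$, where $\psi_0$ is a
delta function with respect to $d\mu$. It has a bound state proportional to
$1/(M_0^2-M_B^2)$. It acts in the $S$ wave only, so the Bakamjian--Thomas
construction \cite{BT} gives a representation of the Poincar\'e group. In this
representation the in-states, the out-states and the bound state transform as
states of free particles. Wave functions from $D$ satisfy $\int\psi\,d\mu=0$, so
$H=H_0$ on $D$ and the range is zero.

Let the first scalar have unit charge. Consider an in-state $(p_1,p_2)$ and an
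out-state $(p_1',p_2')$, where these symbols now denote four-momenta. Let $P,P'$ be
the total momenta, and put $\sigma=P^2$, $\sigma'=P'^2$, $q=P'-P$. Define the
matrix element of $J^\mu(0)$ as the free disconnected term plus
\begin{equation}
\frac{t(\sigma')(2p_1+q)^\mu}{m^2-(p_1+q)^2}
+\frac{t(\sigma)(2p_1'-q)^\mu}{m^2-(p_1'-q)^2}
+t(\sigma)t(\sigma')\Gamma^\mu ,
\label{cur}
\end{equation}
where
\[
\Gamma^\mu=\int\frac{d^4p}{i(2\pi)^4}\,
\frac{(P+P'-2p)^\mu}{[m^2-p^2][m^2-(P-p)^2][m^2-(P'-p)^2]}
\]
and $m^2$ stands for $m^2-i0$. Bound-state matrix elements are obtained from the
residues at the pole of $t$. The current is manifestly covariant.

The contraction $q_\mu\Gamma^\mu$ is a difference of two bubble integrals. By
Eq.\ (\ref{t}) it equals $1/t(\sigma)-1/t(\sigma')$. The three terms of
Eq.\ (\ref{cur}), contracted with $q_\mu$, are therefore $-t(\sigma')$, $t(\sigma)$
and $t(\sigma')-t(\sigma)$. Their sum vanishes, so the current is conserved.

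At $q^+=0$ the $p^-$ integral in $\Gamma^+$ is given by the pole at $p^2=m^2$
\cite{Tri}. For on-shell $p$ with $p^+=(1-\xi)P^+$ we have
\[
m^2-(P-p)^2=\xi(M_0^2-\sigma),
\]
and similarly for $P'$. The same identity applies to the first two terms of
Eq.\ (\ref{cur}), because $p_1+q=P'-p_2$ and $p_1'-q=P-p_2'$. Each vector in the
numerators has $+$ component $2\xi P^+$. The disconnected term and the three terms
(\ref{cur}) thus become the four terms of
\[
2P^+\int d\mu\;\psi'^{\,*}_{\rm out}(\xi,{\bf k}+(1-\xi){\bf q})\,
\psi_{\rm in}(\xi,{\bf k}).
\]
This is the matrix element of the free $J^+$. Taking the Hermitian part of $J^\mu$
preserves all three properties, and a charge of the second scalar is included by
linearity.

Hence $F_2$ in this model is given by the free current at every $Q$, although the
target is bound and the Lorentz generators depend on the interaction. We have not
checked the moment condition of subsection 2 for this current; it is not needed
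for this conclusion.

\medskip
{\bf 7.} The claim of ref.\ \cite{Lev} can now be made precise. For forces of
nonzero range, under the hypotheses stated above, the interaction enters the good
components and survives as $Q\to\infty$. For contact forces the good component can
stay free even in the presence of a bound state. Theorem 1(b) also gives a negative
answer to the Dashen--Gell-Mann problem for any number of quarks, when all of them
carry the current and interact at a distance subject to Eq.\ (\ref{soft}).

The theorems concern Poincar\'e invariant descriptions in terms of constituents,
such as potential models and effective Hamiltonians on Fock space. They do not
cover unregularized QCD, whose pointlike vertices do not give normalizable vectors
on $D$, and they do not contradict QCD factorization. Indeed, transverse locality
is taken as a principle in light-front field theory \cite{AP}, and subsection 3
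derives it from the freeness of a good component. The proof uses holomorphic
functions of the transverse position and has no counterpart in $1+1$ dimensions.

Theorem 2 is a statement about integrals over $x$ for some states. It does not
locate the effect in $x$, and it does not single out the nucleon. Nor does it imply
a violation of the forward Adler sum rule, since $\delta\rho_a(0)=0$. In the full
forward $F_2$, the contribution of the interaction current might be compensated by
its interference with the free one. There is no conflict with ref.\ \cite{PSL},
which treats the forward structure functions of one state, with one charged
constituent and without a causality condition.

Two questions remain open. One is whether Eq.\ (\ref{soft}) can be dropped from
Theorem 1(b). The other is whether contact forces can bind three or more
constituents while leaving the good current free.

\end{document}
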